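# A short proof of simultaneous linearization on isotropic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgopyat and Krikorian (for spheres) and DeWitt (for all closed isotropic manifolds of dimension at least two) proved that a perturbation of a generating tuple of isometries is smoothly conjugate to a tuple of isometries if its bottom Lyapunov exponent can be made arbitrarily small. We give a short, self-contained proof of the full theorem. Invariance of the symplectic volume replaces the Taylor expansion of the exponents, Korn's inequality produces the new isometries, and no smoothing operators are needed. The proof also extends to all irreducible symmetric spaces of compact type.

## 1. The theorem and what is new

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge2$, $G$ is its isometry group, and $G^\circ$ is the identity component of $G$. We call $M$ *isotropic* if $G$ acts transitively on the unit tangent bundle.

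A tuple $f=(f_1,\dots,f_m)$ of diffeomorphisms defines random products $f^n_\omega=f_{\omega_n}\circ\dots\circ f_{\omega_1}$, where the $\omega_j$ are independent and uniform in $\{1,\dots,m\}$. A probability measure $\mu$ is *stationary* if $\frac1m\sum_i (f_i)_*\mu=\mu$. By Oseledets' theorem, the smallest Lyapunov exponent of an ergodic stationary measure satisfies
$$-\lambda_d(\mu)=\lim_{n\to\infty}\frac1n\,\mathbb E\int\log\|(D_xf^n_\omega)^{-1}\|\,d\mu(x).\tag{1}$$
Consider the following hypothesis, which is invariant under smooth conjugation of the tuple.

**(H)** There are ergodic stationary measures $\mu_n$ with $|\lambda_d(\mu_n)|\to0$.

**Theorem A** ([DW, Theorem 1]). *Let $M$ be isotropic. There is $k_0=k_0(M)$ with the following property. Suppose that the closed subgroup $\Gamma$ generated by $R^0_1,\dots,R^0_m\in G$ contains $G^\circ$. Then there is $\varepsilon_*>0$ such that, if $f_1,\dots,f_m\in\mathrm{Diff}^\infty(M)$ satisfy $\max_i d_{C^{k_0}}(f_i,R_i^0)<\varepsilon_*$ and (H), there is $h\in\mathrm{Diff}^\infty(M)$ with $hf_ih^{-1}\in\Gamma$ for every $i$.*

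### Previous work

Dolgopyat and Krikorian [DK] obtained the theorem for rotations of spheres. DeWitt [DW] proved it as stated and repaired a gap in [DK]. Malicet [Ma] treats the circle under a Diophantine condition. Recent applications of the theorem include [DD] and [BZ]. I know of no proof of Theorem A other than DeWitt's.

We keep the outline of [DK] and [DW]: conjugate so that the average error nearly vanishes, use (H) to find better isometries, and iterate.

### What is new

1. **The exponent is bounded using one exact identity.** In [DW, §§3–4, Appendices C–E], sums of exponents are expanded to second order. This requires an expansion of stationary measures, estimates for error fields lifted to Grassmann bundles, and explicit integrals over Grassmannians. We use instead the identity $\int e^{-d\phi}=1$ for the logarithmic stretch $\phi$ of unit covectors, together with a crude bound on the stationary measure.

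2. **The new isometries come from a linear estimate.** The gap in [DK] concerned the distance to the isometries obtained by projecting the error fields. It is repaired in [DW, §5] by a nonlinear argument using intersections of geodesic spheres, the second variation formula and the curvature tensor. We project onto Killing fields and apply Korn's inequality.

3. **No cohomological equation is solved and nothing is smoothed.** The conjugating field is a finite sum along the random walk, so it loses no derivatives.

4. **The classification of isotropic manifolds is not used.** In fact the proof gives the following extension, which I have not seen elsewhere.

**Theorem B.** *Theorem A holds for every homogeneous $M$ on which the identity component of the stabilizer of a point $x$ acts irreducibly on $T_xM$. In particular, it holds for irreducible symmetric spaces of compact type of any rank.*

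Sections 2–5 prove Theorem A, and Section 6 proves Theorem B. No result of [DK] or [DW] is used. Besides (1), we use only basic Lie theory, Sobolev embedding, interpolation of norms, and discreteness of the spectrum of a self-adjoint elliptic operator. The asymptotic relations between exponents in [DK] and [DW] are separate results and are not reproved here.

## 2. Notation and calculus

Constants $C,c>0$, and the meaning of "small", depend only on $M$ and the tuple $R^0$. Further dependence is shown by subscripts. We write $\|\cdot\|_s$ for the $C^s$ norm defined by the Levi-Civita connection, so that isometries preserve it. For a tuple $Y=(Y_i)$ we put $\|Y\|_s=\max_i\|Y_i\|_s$ and $\bar Y=\frac1m\sum_iY_i$.

The embedding $H^{l+d}\subset C^l$ and interpolation of Sobolev norms give
$$\|Y\|_l\le C_{l,s}\|Y\|_{L^2}^{1-\theta}\|Y\|_s^{\theta},\qquad\theta=\frac{l+d}{s}\le1.\tag{2}$$

**Covectors.** Let $X$ be the unit cotangent bundle, with its Sasaki metric and normalized volume $\sigma$. For a diffeomorphism $f$ and $\xi\in X$ over $x$, put
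$$f_\#\xi=\xi\circ(D_xf)^{-1},\qquad \tilde f(\xi)=\frac{f_\#\xi}{|f_\#\xi|},\qquad\phi_f(\xi)=\log|f_\#\xi|.$$
The group $G$ acts isometrically on $X$, and $\phi_{Rf}=\phi_f$ for $R\in G$. For functions on $X$ write $R^*u=u\circ\tilde R$.

We regard a vector field $Y$ on $M$ also as the function $\xi\mapsto\xi(Y)$ on $X$. This identification commutes with pullback by isometries and gives equivalent $C^s$ norms.

Let $\Pi u=\int_{G^\circ}g^*u\,dg$. As $X$ is connected and $M$ is isotropic, $G^\circ$ is transitive on $X$. Hence $\Pi u$ is the constant $\int u\,d\sigma$. Since $\xi(Y)$ is odd in $\xi$,
$$\Pi Y=0\quad\text{for every vector field }Y.\tag{3}$$
Identify the Lie algebra $\mathfrak g$ of $G$ with the space of Killing fields. A central element of $\mathfrak g$ is $G^\circ$-invariant, so it vanishes by (3). Since $G$ is compact, it follows that $\mathfrak g=[\mathfrak g,\mathfrak g]$.

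**Maps near the identity.** Put $\psi_Y(x)=\operatorname{Exp}_xY(x)$, where $\operatorname{Exp}$ is the Riemannian exponential. This is the usual chart for diffeomorphisms near the identity. For $R\in G$ we have $\psi_YR=R\psi_{R^*Y}$.

Fix $r>0$ small. If $\|A\|_1,\|B\|_1,\|V\|_1\le r$, then $\psi_A,\psi_B,\psi_V$ are diffeomorphisms, and
$$\psi_A\psi_B\psi_V^{-1}=\psi_W$$
for a unique small field $W$. The following estimates are standard; compare [Ha, Part II].

**Lemma 1.** *In this situation:*

*(a) $\|W\|_s\le C_s(1+\|A\|_s+\|B\|_s+\|V\|_s)$ for all $s$.*

*(b) If $A,B,V$ have $C^{s+2}$ norms at most $\eta\le r$, then $\|W-(A+B-V)\|_s\le C_s\eta^2$.*

*(c) If $V=0$, then $\|W-B\|_1\le C\|A\|_1$.*

*Proof.* We work in charts.

(a) The field $W$ and its first derivatives are smooth functions of the $1$-jets of $A,B,V$ at the relevant points, and so are bounded. Let $s\ge2$, and give a $j$-th derivative of $A$, $B$ or $V$ the weight $j-1$. Each further differentiation raises total weight by at most one. Thus an $s$-th derivative of $W$ is a sum of products of total weight at most $s-1$, with bounded coefficients. Put $N=1+\|A\|_s+\|B\|_s+\|V\|_s$. By interpolation between $C^1$ and $C^s$, a factor of weight $w$ is at most $C_sN^{w/(s-1)}$. So each product is at most $C_sN$.

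(b) Let $W_t$ correspond to $(tA/\eta,tB/\eta,tV/\eta)$, for $|t|\le r$. By the chain rule and the inverse function theorem, $(t,x)\mapsto W_t(x)$ has $C^{s+2}$ norm at most $C_s$. Also $W_0=0$ and $\partial_tW_t|_{t=0}=(A+B-V)/\eta$. Apply Taylor's formula in $t$ and set $t=\eta$.

(c) We have $W(x)=\Phi(x,B(x),A(\psi_Bx))$, with $\Phi$ smooth and $\Phi(x,v,0)=v$. Hence $W-B$ is the product of a $C^1$-bounded matrix and $A\circ\psi_B$. ∎

**Strain.** Identifying vectors with covectors, define a function on $X$ by $\mathcal SY(\xi)=\langle\nabla_\xi Y,\xi\rangle$. The derivative of $\phi_{\psi_{tY}}$ at $t=0$ is $-\mathcal SY$. Since $\phi_f$ involves one derivative of $f$, the argument for (b) gives
$$\|\phi_{\psi_Y}+\mathcal SY\|_s\le C_s\eta^2\qquad\text{if }\|Y\|_{s+3}\le\eta\le r.\tag{4}$$
We also need Korn's inequality:
$$\operatorname{dist}_{L^2}(Y,\mathfrak g)\le C\|\mathcal SY\|_{L^2}.\tag{5}$$
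To prove it, let $LY$ be the symmetric part of $\nabla Y$. Its quadratic form is $\mathcal SY$, so their $L^2$ norms are comparable. The kernel of $L$ is $\mathfrak g$, and its symbol $Y\mapsto\frac12(\zeta\otimes Y+Y\otimes\zeta)$ is injective for $\zeta\neq0$. So $L^*L$ is elliptic, and its least positive eigenvalue gives (5).

## 3. The isometric walk mixes

For $R=(R_1,\dots,R_m)\in G^m$, define the lazy averaging operator
$$Q=\frac12\Big(I+\frac1m\sum_iR_i^*\Big).$$
It does not increase any $C^s$ norm.

The next lemma is essentially due to Dolgopyat [Do]; see [Va] for sharper bounds. We prove it by the commutator argument of Solovay and Kitaev (see [DN]), on which [DW] also relies.

**Lemma 2.** *There are an integer $a=a(M)$ and a neighbourhood $\mathcal N$ of $R^0$ in $G^m$ such that, for all $R\in\mathcal N$ and $n,s\ge0$,*
$$\|Q^nu\|_s\le C_s(1+n)^{-2}\|u\|_{s+a}$$
*for every smooth function $u$ on $X$ with $\Pi u=0$. By (3), the same holds for every smooth vector field on $M$.*

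*Proof. Step 1: short words are dense.* Give $G^\circ$ a bi-invariant metric and put $q=\dim\mathfrak g$. Let $\mathcal W_\ell$ be the set of elements of $G^\circ$ that are words of length at most $\ell$ in the $R_i^{\pm1}$. We claim that there is $\delta_0=\delta_0(M)$ such that
$$\mathcal W_\ell\text{ is $\delta$-dense and }\delta\le\delta_0\quad\Longrightarrow\quad\mathcal W_{(4q+1)\ell}\text{ is $\delta/2$-dense.}$$

Write a given $g\in G^\circ$ as $w\exp Z$, with $w\in\mathcal W_\ell$ and $|Z|\le\delta$. Fix a basis $(E_j)$ of $\mathfrak g$. The linear map $(F_j)\mapsto\sum_j[E_j,F_j]$ is onto because $\mathfrak g=[\mathfrak g,\mathfrak g]$. After rescaling, we get $Z=\sum_{j=1}^q[A_j,B_j]$ with $|A_j|,|B_j|\le C\sqrt\delta$.

Choose $\alpha_j,\beta_j\in\mathcal W_\ell$ within $\delta$ of $\exp A_j$ and $\exp B_j$. The Campbell–Hausdorff formula gives
$$\prod_{j=1}^q\alpha_j\beta_j\alpha_j^{-1}\beta_j^{-1}=\exp\big(Z+O(\delta^{3/2})\big).$$
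Multiplying by $w$ proves the claim.

Since $G^\circ$ is open in $G$ and contained in $\Gamma$, some $\mathcal W_{\ell_0}$ is $\delta_0/2$-dense when $R=R^0$. It is then $\delta_0$-dense for all $R$ in a neighbourhood $\mathcal N$ of $R^0$. Fix an integer $b$ with $2^b\ge4q+1$. Iterating the claim shows that, for $R\in\mathcal N$ and $\delta\le\delta_0$, words of length at most $C\delta^{-b}$ are $\delta$-dense in $G^\circ$.

*Step 2: a gap on each eigenspace.* The operators $Q$ and $\Pi$ commute with each other and with the Laplacian $\Delta\ge0$ of $X$. Suppose that $\Delta v=\lambda v$, $\Pi v=0$ and $\|v\|_{L^2}=1$. Put $\rho(g)=\|g^*v-v\|_{L^2}$. Then
$$\rho(gg')\le\rho(g)+\rho(g'),\qquad\rho(g^{-1})=\rho(g),\qquad\rho(\exp Z)\le C|Z|\,\|\nabla v\|_{L^2}=C|Z|\sqrt\lambda .$$
Since $\int_{G^\circ}\rho^2\,dg=2-2\langle\Pi v,v\rangle=2$, some $g\in G^\circ$ has $\rho(g)\ge1$.

Approximate $g$ within $c(1+\lambda)^{-1/2}$ by a word $w$ of length at most $C(1+\lambda)^{b/2}$. Then $\rho(w)\ge\frac12$, so $\max_i\rho(R_i)\ge c(1+\lambda)^{-b/2}$. By convexity and the parallelogram law,
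$$\|Qv\|_{L^2}^2\le\frac1m\sum_i\Big\|\frac{v+R_i^*v}2\Big\|_{L^2}^2=1-\frac1{4m}\sum_i\rho(R_i)^2\le1-c(1+\lambda)^{-b}.$$
On the $\lambda$-eigenspace in $\ker\Pi$, the norm of $Q^n$ is therefore at most
$$\exp\big(-cn(1+\lambda)^{-b}\big)\le C(1+n)^{-2}(1+\lambda)^{2b}.$$
Summing over eigenspaces gives $\|Q^nu\|_{H^{s+d}}\le C_s(1+n)^{-2}\|u\|_{H^{s+d+4b}}$. As $\dim X<2d$, Sobolev embedding proves the lemma with $a=d+4b$. ∎

## 4. The key estimate

The first observation is that any stretching of covectors is positive on average. The use of a Jacobian identity and convexity to obtain a sign goes back to Furstenberg [Fu]; see also Baxendale [Ba]. The cocycle $\phi_f$ is also central in [DD].

**Lemma 3.** *If $\|Y\|_1$ is small and $\phi=\phi_{\psi_Y}$, then $\Pi\phi\ge c\|\phi\|_{L^2}^2$.*

*Proof.* The map $(\psi_Y)_\#$ preserves the symplectic volume of $T^*M$. The preimage of the unit ball bundle is $\{t\xi:\xi\in X,\ 0\le t\le e^{-\phi(\xi)}\}$. Computing its volume in polar coordinates on each fibre gives
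$$\int_Xe^{-d\cdot\phi}\,d\sigma=1.$$
Now $\|\phi\|_0\le1/d$, and $e^{-t}\ge1-t+t^2/3$ for $|t|\le1$. Hence $\Pi\phi=\int\phi\,d\sigma\ge\frac d3\int\phi^2\,d\sigma$. ∎

The next proposition is the only place where (H) is used. It says that if the errors nearly cancel on average, then each of them is nearly a Killing field.

**Proposition 4.** *Let $R\in\mathcal N$, and suppose that the maps $f_i=R_i\psi_{Y_i}$ satisfy (H). If $\|Y\|_{a+4}\le\eta$ with $\eta$ small, then*
$$\max_i\operatorname{dist}_{L^2}(Y_i,\mathfrak g)^2\le C\eta\big(\|\bar Y\|_{a+2}+\eta^2\big).$$

*Proof.* Put $\phi_i=\phi_{f_i}=\phi_{\psi_{Y_i}}$. By (4) and the linearity of $\mathcal S$,
$$\|\bar\phi\|_{a+1}\le C\big(\|\bar Y\|_{a+2}+\eta^2\big).\tag{6}$$

Let $\mu$ be an ergodic stationary measure. The probability measures on $X$ that project to $\mu$ form a nonempty compact convex set. It is preserved by the continuous affine map $\nu\mapsto\frac1m\sum_i(\tilde f_i)_*\nu$, so it contains a fixed point $\nu$. The cocycle identity $\phi_{f'f}=\phi_{f'}\circ\tilde f+\phi_f$ and stationarity of $\nu$ give
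$$n\int\bar\phi\,d\nu=\mathbb E\int\phi_{f^n_\omega}\,d\nu\le\mathbb E\int\log\|(D_xf^n_\omega)^{-1}\|\,d\mu .$$
By (1),
$$\int\bar\phi\,d\nu\le-\lambda_d(\mu).\tag{7}$$

Next, $\tilde f_i$ is uniformly within $C\eta$ of $\tilde R_i$. So for every smooth $v$, stationarity gives
$$\Big|\int(v-Qv)\,d\nu\Big|=\frac1{2m}\Big|\sum_i\int(v\circ\tilde f_i-v\circ\tilde R_i)\,d\nu\Big|\le C\eta\|v\|_1.$$
Take $v=Q^n(\bar\phi-\Pi\bar\phi)$ and sum over $n\ge0$. The integrals telescope, and Lemma 2 yields
$$\Big|\int(\bar\phi-\Pi\bar\phi)\,d\nu\Big|\le C\eta\|\bar\phi\|_{a+1}.\tag{8}$$

Combining Lemma 3 with (6), (7) and (8), we obtain
$$\frac cm\sum_i\|\phi_i\|_{L^2}^2\le\int\Pi\bar\phi\,d\nu\le-\lambda_d(\mu)+C\eta\big(\|\bar Y\|_{a+2}+\eta^2\big).$$
The constants do not depend on $\mu$, so (H) removes the term $-\lambda_d(\mu)$ from the outer inequality. Finally, (4) and (5) give $\operatorname{dist}_{L^2}(Y_i,\mathfrak g)^2\le C(\|\phi_i\|_{L^2}^2+\eta^4)$. ∎

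## 5. Proof of Theorem A

Set $k=2a+6$ and $k_0=200(k+d)$. Both depend only on $M$.

**Lemma 5.** *Let $R\in\mathcal N$, and suppose that the maps $f_i=R_i\psi_{Y_i}$ satisfy (H). If $\|Y\|_k\le\varepsilon$ with $\varepsilon>0$ small, there are smooth fields $V,Y_i'$ and isometries $R_i'\in R_iG^\circ$ such that $\psi_Vf_i\psi_V^{-1}=R_i'\psi_{Y_i'}$ and*
$$\|Y'\|_{L^2}\le C\varepsilon^{9/8},\qquad \|V\|_1+\max_i\operatorname{dist}(R_i,R_i')\le C\varepsilon^{3/4},\tag{9}$$
$$1+\|Y'\|_s+\|V\|_s\le C_s\,\varepsilon^{-1/4}(1+\|Y\|_s)\qquad\text{for all }s.\tag{10}$$

*Proof.* Put $n=\lceil\varepsilon^{-1/4}\rceil$ and
$$V=\frac12\sum_{j=0}^{n-1}Q^j\bar Y.$$
Then $\|V\|_s\le n\|Y\|_s$ for all $s$. In particular, $\|V\|_k\le2\varepsilon^{3/4}$. Define $W_i$ by
$$\psi_Vf_i\psi_V^{-1}=R_i\,\psi_{R_i^*V}\,\psi_{Y_i}\,\psi_V^{-1}=R_i\psi_{W_i}.$$
By Lemma 1(b),
$$\|W_i-(Y_i+R_i^*V-V)\|_{k-2}\le C\varepsilon^{3/2}.$$
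The average over $i$ of $Y_i+R_i^*V-V$ is $\bar Y+2(Q-I)V=Q^n\bar Y$. By Lemma 2, its $C^{a+2}$ norm is at most $Cn^{-2}\varepsilon\le C\varepsilon^{3/2}$. Therefore
$$\|W\|_{a+4}\le C\varepsilon^{3/4},\qquad\|\bar W\|_{a+2}\le C\varepsilon^{3/2}.$$

Let $Z_i$ be the $L^2$ projection of $W_i$ onto $\mathfrak g$, so that $|Z_i|\le C\varepsilon^{3/4}$. The conjugated tuple satisfies (H), so Proposition 4 gives
$$\|W_i-Z_i\|_{L^2}\le C\big(\varepsilon^{3/4}\varepsilon^{3/2}\big)^{1/2}=C\varepsilon^{9/8}.$$

Put $R_i'=R_i\exp Z_i$ and $\psi_{Y_i'}=\exp(-Z_i)\,\psi_{W_i}$. By Taylor's formula on the finite-dimensional space $\mathfrak g$, we have $\exp(-Z_i)=\psi_{A_i}$ with $\|A_i+Z_i\|_s\le C_s|Z_i|^2$. Lemma 1(b) now gives
$$\|Y_i'-(W_i-Z_i)\|_0\le C\varepsilon^{3/2}.$$
This proves (9). Applying Lemma 1(a) first to $W_i$ and then to $Y_i'$ proves (10). ∎

**The iteration.** Take $\varepsilon_0$ small and put $\varepsilon_{j+1}=\varepsilon_j^{11/10}$. We construct $h_j=\psi_{H_j}$, $R^j$ and $Y^j$, starting from $H_0=0$, such that
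$$h_jf_ih_j^{-1}=R^j_i\psi_{Y^j_i},\qquad\|Y^j\|_k\le\varepsilon_j,\qquad1+\|Y^j\|_{k_0}\le\varepsilon_j^{-3}.\tag{11}$$
This holds for $j=0$ if $\varepsilon_*$ is small enough in terms of $\varepsilon_0$.

Given stage $j$, apply Lemma 5 with $\varepsilon=\varepsilon_j$ to obtain $V_j$, $R^{j+1}$ and $Y^{j+1}$, and put $h_{j+1}=\psi_{V_j}h_j$. By (9) and Lemma 1(c),
$$\max_i\operatorname{dist}(R^{j+1}_i,R^j_i)+\|H_{j+1}-H_j\|_1\le C\varepsilon_j^{3/4}.\tag{12}$$
The sum $\sum_j\varepsilon_j^{3/4}$ tends to $0$ with $\varepsilon_0$. So $R^j\in\mathcal N$ and $\|H_j\|_1\le r$ at every stage, and the lemmas apply with the same constants.

By (10), for $\varepsilon_0$ small,
$$1+\|Y^{j+1}\|_{k_0}\le C\varepsilon_j^{-13/4}\le\varepsilon_j^{-33/10}=\varepsilon_{j+1}^{-3}.$$
By (9) and (2) with $\theta=1/200$,
$$\|Y^{j+1}\|_k\le C\varepsilon_j^{\frac98\cdot\frac{199}{200}-\frac{13}4\cdot\frac1{200}}=C\varepsilon_j^{1.103125}\le\varepsilon_{j+1}.$$
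This proves (11) for all $j$.

**Convergence in $C^\infty$.** Fix $l\ge1$. Put $s=10(l+d)$ and $N_j=1+\|Y^j\|_s+\|H_j\|_s$. By (10) and Lemma 1(a), $N_{j+1}\le C_s\varepsilon_j^{-1/4}N_j$. Equivalently,
$$\varepsilon_{j+1}^3N_{j+1}\le C_s\varepsilon_j^{1/20}\cdot\varepsilon_j^3N_j.$$
The factor $C_s\varepsilon_j^{1/20}$ is eventually less than $1$. Hence $N_j=O(\varepsilon_j^{-3})$, with a constant depending on $s$ and $f$. By (12) and (2) with $\theta=1/10$,
$$\|H_{j+1}-H_j\|_l=O\Big(\varepsilon_j^{\frac34\cdot\frac9{10}-\frac{33}{10}\cdot\frac1{10}}\Big)=O\big(\varepsilon_j^{1/3}\big),$$
which is summable.

Thus $H_j$ converges in every $C^l$ to a smooth field $H$ with $\|H\|_1\le r$, and $h=\psi_H$ is a smooth diffeomorphism. By (12), $R_i^j$ converges to some $R_i^\infty\in R_i^0G^\circ\subset\Gamma$. Letting $j\to\infty$ in $h_jf_i=R_i^j\psi_{Y_i^j}h_j$ gives $hf_ih^{-1}=R_i^\infty$. This proves Theorem A. ∎

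## 6. Proof of Theorem B

Isotropy was used only to prove (3) and Lemma 3. We check both under the hypothesis of Theorem B. Let $K_x$ be the identity component of the stabilizer of $x$.

The vector $(\Pi Y)(x)$ is fixed by $K_x$. Since $K_x$ acts irreducibly and $d\ge2$, it vanishes. This gives (3).

For Lemma 3, put $f=\psi_Y$ and write $|f_\#\xi|^2=\langle e^{2T_x}\xi,\xi\rangle$, where $T_x$ is a small symmetric endomorphism of $T_x^*M$. For a unit covector $\xi$ over $x$ we have $|\phi(\xi)|\le|T_x|$ and
$$\phi(\xi)=\langle T_x\xi,\xi\rangle+|T_x\xi|^2-\langle T_x\xi,\xi\rangle^2+O(|T_x|^3).$$
The Jacobian of $f$ is $e^{-\operatorname{tr}T_x}$. It has integral $1$ against normalized volume $dx$, so
$$\int\operatorname{tr}T_x\,dx=\int\Big(\tfrac12(\operatorname{tr}T_x)^2+O(|T_x|^3)\Big)dx.$$

The value of $\Pi\phi$ at any point is the average of $\phi$ over a $G^\circ$-orbit. The orbit measure has the form $\int\kappa_x\,dx$, where $\kappa_x$ is a $K_x$-invariant probability measure on the unit sphere of $T_x^*M$. By irreducibility, $\int\xi\otimes\xi\,d\kappa_x=I/d$. Hence
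$$\Pi\phi=\int\Big(P_{\kappa_x}(T_x)+O(|T_x|^3)\Big)dx,\qquad P_\kappa(T)=\frac{(\operatorname{tr}T)^2}{2d}+\int\big(|T\xi|^2-\langle T\xi,\xi\rangle^2\big)\,d\kappa(\xi).$$

The quadratic form $P_\kappa$ is nonnegative. If $P_\kappa(T)=0$, then $\operatorname{tr}T=0$ and some $K_x$-orbit consists of eigenvectors of $T$. This orbit is connected, so it lies in one eigenspace. By irreducibility it spans $T_x^*M$. Thus $T$ is scalar and traceless, so $T=0$.

The set of $K_x$-invariant probability measures is compact, so $P_\kappa(T)\ge c|T|^2$ uniformly in $\kappa$. By homogeneity, $c$ does not depend on $x$. For $\|Y\|_1$ small we conclude that
$$\Pi\phi\ge\frac c2\int|T_x|^2\,dx\ge\frac c2\|\phi\|_{L^2}^2$$
everywhere on $X$. This is Lemma 3, and the rest of the proof applies unchanged. ∎
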